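# Visibility Counting for Moving Entities in Polygons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two sets $A$ and $B$ of entities move inside a simple polygon with $n$ vertices, along piecewise linear trajectories with $m$ edges in total. For every entity of $B$, we want to know whether it ever sees an entity of $A$, and how many it sees. Subquadratic algorithms are known when one set is stationary. When both sets move, the best bounds we know of are quadratic for $n\approx m$. We solve the detection problem for all entities of $B$ in expected time $\tilde O((n+m)m^{1-\delta})$, for an absolute constant $\delta>0$. Within an extra factor $\tilde O(\varepsilon^{-2})$, we approximate all counts to relative error $\varepsilon$. We also show that exact counting requires near-quadratic time under the Orthogonal Vectors Hypothesis. If the polygon may have holes, so does detection, under the $k$-AP Hypothesis.

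## 1 Introduction

Consider a simple polygon $P$ with $n$ vertices and two sets $A$ and $B$ of entities moving inside it. The trajectory of an entity is a sequence of *legs*. On each leg, the entity moves with constant velocity during a closed time interval. Different entities need not turn at the same times, and $m$ denotes the total number of legs.

Entities $a$ and $b$ *see each other* if there is a time $t$ at which both exist and the segment $\overline{a(t)b(t)}$ lies in $P$. We write $C(b,A)$ for the number of entities of $A$ that $b$ sees. Our goal is to determine, for all $b\in B$, whether $C(b,A)>0$, and to estimate $C(b,A)$, in less time than it takes to inspect all pairs.

This question from movement analysis motivates the work of Buchin et al. [8] on segment visibility counting. Their data structures apply when one of the two parties stands still. They point out that visibility between two segments ignores timing, and they leave the case in which both parties move open.

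That case is harder for the following reason. A stationary point sees through a diagonal of $P$ in a single cone, so the polygon can be replaced by a constant amount of data per point. The cone of a moving entity can change $\Omega(n)$ times, and the vertex around which two entities first see each other depends on both of them. We therefore search among triples, consisting of two legs and a vertex.

**Related work.** For stationary points in a simple polygon, Ben-Moshe et al. [7] report the visible pairs. Buchin et al. [8] and Abrahamsen and Fredslund-Hansen [2] count them in subquadratic time.

Eades et al. [13] introduced visibility queries for two moving entities. They test a pair of legs in $O(n)$ time, or in $\tilde O(n^{3/4})$ time after near-linear preprocessing. Abam, Ghodsi, and Kazemi [1] recently lowered the query time to $\tilde O(\sqrt n)$. They also achieve $O(\log^2 n)$ query time after spending $O(n\log n)$ time on one of the two trajectories. Applied to all pairs, this gives time $\tilde O((n+m)m)$.

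Hu [19] studies our detection problem for entities with one leg each, using a kinetic data structure. We know of no earlier worst-case bound that is truly subquadratic for $n\approx m$, even in that special case.

**Results and organisation.** Table 1 summarises the results. Throughout, $\tilde O$ hides factors polylogarithmic in $n+m$.

| Polygon | Task | Previously | This paper | Section |
|---|---|---|---|---|
| simple | detection | $\tilde O((n+m)m)$ | $\tilde O((n+m)m^{1-\delta})$ | 5 |
| simple | approximate counting | $\tilde O((n+m)m)$ | $\tilde O(\varepsilon^{-2}(n+m)m^{1-\delta})$ | 6.1 |
| simple | exact counting | $\tilde O((n+m)m)$ | conditionally $m^{2-o(1)}$ | 6.2 |

*Table 1. Time needed to handle all entities of $B$.*

**Theorem 1.** *There is a constant $\delta>0$ such that, in expected time $\tilde O((n+m)m^{1-\delta})$, we can find all entities of $B$ that see some entity of $A$. The output is always correct.*

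Section 3 treats lines of sight through a prescribed point, and Section 4 treats lines of sight tangent to a long convex chain. Section 5 combines the two.

The main new step is Lemma 7. It uses a random sample of the entities to single out, for a typical vertex of the chain, roughly the square root of all entities. Every sighting around that vertex involves one of them. The same sample then assigns each of these entities a short list of possible partners. The algorithm is geometric and does not use the algebraic methods behind the recent subquadratic algorithm for 3SUM [3].

In Section 6, we pass from detection to counting.

**Theorem 2.** *For $0<\varepsilon<1$, in expected time $\tilde O(\varepsilon^{-2}(n+m)m^{1-\delta})$, we can compute estimates for all $b\in B$ that, with high probability, are all within a factor $1\pm\varepsilon$ of $C(b,A)$.*

Two short reductions show that neither the approximation nor the assumption that $P$ is simple can be dropped.

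**Theorem 3.** *Let $\eta>0$.*

1. *Under the Orthogonal Vectors Hypothesis, $\sum_{b\in B}C(b,A)$ cannot be computed exactly in time $O(m^{2-\eta})$, even in a fixed polygon with eight vertices.*
2. *Under the $k$-AP Hypothesis, in a polygon with holes one cannot decide in time $O((n+m)^{2-\eta})$ whether this sum is positive, even for stationary entities.*

Our constant $\delta$ is very small, and we make no attempt to optimise it. The algorithm also needs all of $B$ in advance. We return to these limitations in Section 7.

## 2 Preliminaries

In this section, we fix the model and collect the tools we need. We work in the real RAM with exact operations on roots of polynomials of bounded degree. For Theorem 1, it suffices to find the legs of $B$ that see a leg of $A$, so we treat legs as independent objects. The segment traced by a leg is its *track*.

**General position.** We assume that the input numbers are algebraically independent. This can be arranged symbolically [14]. First move the boundary of $P$ outwards by an infinitesimal. Then lengthen each time interval by a much smaller infinitesimal, and finally perturb all input numbers by still smaller ones. A line of sight survives because it now lies in the interior of the polygon. By compactness, no new pair of legs becomes visible.

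In particular, no three vertices are collinear, and every track is a proper segment in the interior of $P$ whose supporting line avoids the vertices. If two legs are collinear with a vertex at time $t$, then their common line contains no second vertex, and $t$ is not an endpoint of either time interval.

**Geodesics.** Let $\pi(p,p')$ be the shortest path from $p$ to $p'$ in $P$, and let $\varphi_v(p)$ be the direction of the first edge of $\pi(v,p)$. After linear preprocessing, $\varphi_v(p)$ can be found in $O(\log n)$ time, and the whole path in additional time proportional to its size [17].

At a reflex vertex $v$, the directions pointing into $P$ form a wedge. We order them clockwise and denote this order by $\prec$. We use three standard properties of geodesics and funnels [17, 20].

- **(G1)** A locally shortest path is a geodesic. In particular, if $\varphi_v(p')$ comes more than $180^\circ$ after $\varphi_v(p)$ in the wedge of a reflex vertex $v$, then $\pi(p,p')$ is the concatenation of $\pi(p,v)$ and $\pi(v,p')$, and it turns right at $v$.
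- **(G2)** Let $\overline{p_0p_1}\subset P$ have a supporting line that avoids $v$. Along this segment, $\varphi_v$ varies monotonically through less than $180^\circ$. If $\varphi_v(p_0)\ne\varphi_v(p_1)$, the points visible from $v$ are exactly those whose direction from $v$ lies between these two values. Otherwise, at most one point is visible.
- **(G3)** If $\overline{pp'}$ and $\overline{p'p''}$ lie in $P$, then $\pi(p,p'')$ is a convex chain in the triangle $pp'p''$, bulging towards $p'$.

**Polygon decomposition.** We split $P$ recursively by balanced diagonals until we reach triangles [9, 17]. The resulting binary tree has depth $O(\log n)$. The subpolygon $P_\nu$ of a node $\nu$ is bounded by $O(\log n)$ diagonals and contains the geodesic between any two of its points. The subpolygons have total size $O(n\log n)$.

**Envelopes and samples.** The envelope of $z$ partial univariate algebraic functions of constant description complexity has $\tilde O(z)$ pieces and can be computed in $\tilde O(z)$ time [21].

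We use the $\varepsilon$-net theorem [11, 18] in the following form. Fix a semi-algebraic family of ranges of constant complexity, and make $r\le z$ random draws from a set of at most $z$ elements. With probability at least $0.99$, every range missed by the sample contains $O((z/r)\log z)$ elements.

**Batched searching.** We need only a weak form of semi-algebraic range searching.

**Lemma 4.** *For every constant $c$, there is $\gamma>0$ with the following property. Let $Y$ be a set of at most $z$ points in $\mathbb R^c$, and let $X$ be a set of objects. Each $x\in X$ has a first-order formula $\Phi_x(y)$ with at most $c$ quantified variables and at most $\kappa=O(z^\gamma)$ polynomial inequalities, each of degree at most $c$. In expected time*
$$\tilde O\bigl(z+\kappa|X|z^{1-\gamma}\bigr),$$
*we can find all $x\in X$ and all $y\in Y$ that occur in a pair for which $\Phi_x(y)$ holds.*

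*Proof.* Split $X$ into groups of $\lceil z^\gamma/\kappa\rceil$ objects. For one group, quantifier elimination [6] produces, in time $z^{O(\gamma)}$, a set of $z^{O(\gamma)}$ polynomials of bounded degree whose signs determine all the formulas. Treating monomials as coordinates turns these polynomials into hyperplanes in a space of constant dimension.

Their arrangement has $z^{O(\gamma)}$ faces, and it can be preprocessed in expected time $z^{O(\gamma)}$ for point location in $O(\log z)$ time [11]. Locate the points of $Y$, and evaluate the formulas once in each occupied face. The constants in the exponents depend only on $c$, so for small $\gamma$ a group takes $\tilde O(z)$ time. ∎

We fix one $\gamma\le 1/10$ that serves all applications below.

## 3 Lines of Sight through a Given Point

In this section, we handle sightings for which a point on the line of sight is prescribed. A *probe* of a leg $e$ consists of a point $v\in P$ and a set $Z$ of position–time pairs. There are two kinds.

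- The *start probe* has $v=e(t_0)$ and $Z=\mathbb R^2\times\{t_0\}$, where $t_0$ is the start time of $e$.
- The *pivot probe* at a reflex vertex $v$ has $Z=\{(x,t): e(t)\text{ is visible from }v,\ v\in\overline{e(t)x}\}$.

By (G2), $e$ is visible from $v$ during a single time interval, which we can compute in $O(\log n)$ time. A probe is therefore described by $O(1)$ numbers.

A probe *hits* a leg $e'$ if, at some time $t$, the point $e'(t)$ is visible from $v$ and $(e'(t),t)\in Z$. In that case, $e$ and $e'$ see each other.

**Lemma 5.** *Given at most $m$ legs and at most $M$ probes, where $M\ge m$, we can find all probes that hit a leg and all legs that are hit. For $q=m^{\gamma/2}$, the expected time is*
$$\tilde O\bigl(M+Mn/q+mqM^{1-\gamma}\bigr).$$

*Proof.* Truncate the decomposition at subpolygons with $O(q)$ vertices, which we call *regions*. The truncated tree has $O(1+n/q)$ nodes.

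Cut each leg into $O(\log n)$ pieces. The at most two *end pieces* lie in the regions containing the endpoints of its track. The rest of the track lies in the nodes hanging off the two paths from the root to these regions. In each such node that it meets, it forms a *through piece* from one bounding diagonal to another.

Group the end pieces by region and the through pieces by their pair of diagonals. There are $\tilde O(1+n/q)$ groups. For each group, we append $O(1)$ numbers to every probe, in $\tilde O(M)$ total time, so that being visible from $v$ has a short formula.

*Through pieces.* For both diagonals, append the part visible from $v$ and the values of $\varphi_v$ at the endpoints. For a point $y$ on one of the diagonals, $\varphi_v(y)$ is the direction of $y$ if $y$ is visible. Otherwise, by (G2), it is the value at the endpoint on the same side of the visible part. If nothing is visible, the two values agree. If $v$ is an endpoint of the diagonal, then all of the diagonal is visible.

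Thus a formula of constant size determines $\varphi_v$ at both ends of a piece. By (G2) and general position, it also determines the visible part of the piece.

*End pieces in a region $R$.* Append whether $v\in R$. If so, a point $x\in R$ is visible from $v$ exactly when $\overline{vx}\subset R$. Otherwise, a bounding diagonal of $R$ separates $v$ from $R$, and we append its part visible from $v$. Then $x$ is visible exactly when $\overline{vx}$ meets that part in a point $y$ with $\overline{yx}\subset R$. Since $R$ is a union of $O(q)$ triangles, these conditions have formulas of size $O(q)$ with $O(1)$ quantified variables.

For each group, apply Lemma 4 with the pieces as $X$, the probes as $Y$, and $z=M$. There are $\tilde O(m)$ pieces in total, which gives the bound. ∎

Creating a pivot probe for every leg and every vertex would be too expensive. The next section handles many vertices at once.

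## 4 Lines of Sight along a Chain

In this section, we consider lines of sight tangent to a geodesic. We first express sightings as crossings between curves. We then solve the central special case and reduce the general crossing problem to it.

### 4.1 Tangents and Runs

Let $\pi$ be a directed geodesic between two vertices of $P$. A *tangent* of $\pi$ is a pair $(v,d)$, where $\pi$ turns right at $v$ and the direction $d$ lies strictly between those of the incoming and outgoing edges. We order tangents along $\pi$, and clockwise at each vertex.

The *chord* of a tangent is the maximal segment in $P$ through $v$ with direction $d$. The vertex $v$ splits it into a *front half*, in direction $d$, and a *rear half*.

**Lemma 6.** *The tangents whose front half meets a given track form an interval in this order. Given $\pi$, the interval can be found in $O(\log^2 n)$ time. Between any two of its tangents, $\pi$ turns only right and the direction rotates by less than $180^\circ$. The same holds for rear halves.*

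*Proof.* For a point $p$, let $U(p)$ be the set of tangents $(v,d)$ with $d\prec\varphi_v(p)$. We claim that $U(p)$ is a prefix of the order. This is clear among tangents at one vertex. Suppose that $(v,d)\in U(p)$, and let $(v',d')$ be a tangent at an earlier vertex. By (G1), following $\pi$ from $v'$ to $v$ and continuing along $\pi(v,p)$ gives a geodesic. Its first edge is the outgoing edge of $\pi$ at $v'$, so $d'\prec\varphi_{v'}(p)$. This proves the claim.

Let $p_0,p_1$ be the endpoints of the track. By (G2), the front half of a tangent meets the track exactly when the tangent belongs to one of $U(p_0),U(p_1)$ but not the other. The only possible exception is the tangent immediately after the longer prefix. These tangents form an interval, and binary search finds both prefixes with $O(\log n)$ evaluations of $\varphi$.

Now let $(v_1,d_1)$ precede $(v_2,d_2)$ in the interval, with front halves meeting the track at $y_1$ and $y_2$. If $v_1=v_2$, the assertion is immediate. Otherwise, by (G1), $\pi(v_1,y_2)$ follows $\pi$ to $v_2$ and then continues in direction $d_2$. By (G3), it is a convex chain in the triangle $v_1y_1y_2$. Its first edge is strictly clockwise from $d_1$, so the chain turns only right. The rotation from $d_1$ to $d_2$ is at most the exterior angle of the triangle at $y_1$, which is less than $180^\circ$.

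Reflecting the plane and reversing $\pi$ exchanges front and rear halves. ∎

Cut the sequence of tangents wherever $\pi$ turns left and wherever the direction passes an odd multiple of $45^\circ$. We call the parts *runs*. The *size* of a run is the number of vertices contributing to it. Each vertex contributes to at most three runs, and each interval of Lemma 6 meets at most three runs.

Fix a run. After a rotation, its directions are $(1,\theta)$, with $\theta$ ranging over an interval $J\subseteq[-1,1]$, which we take to be closed. The chord at $\theta$ lies on the line
$$y=\theta x+h(\theta).$$
Here $h$ is continuous and has one linear piece per vertex. On the piece of the vertex $v=(x_v,y_v)$, we have $h(\theta)=y_v-\theta x_v$.

For a leg $e$, choose either front or rear halves, and let $I_e\subseteq J$ be the closure of the corresponding interval. Extend the motion $e(t)=(x_e(t),y_e(t))$ linearly to all times, and set
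$$S_e(\theta,t)=y_e(t)-\theta x_e(t).$$
For $\theta\in I_e$, the track meets the chord and is not parallel to it. Hence $\partial_tS_e$ has a constant nonzero sign on $I_e$. We call $e$ *rising* or *falling* according to this sign.

The leg is on the chord at the unique time $\tau_e(\theta)$ with $S_e(\theta,\tau_e(\theta))=h(\theta)$. Differentiating on the piece of $v$ gives
$$\tau_e'(\theta)=\frac{x_e(\tau_e(\theta))-x_v}{\partial_tS_e}.\tag{1}$$
The numerator is positive for front halves and negative for rear halves.

Two legs $a$ and $b$, one using front halves and the other rear halves, *cross* if $\tau_a(\theta)=\tau_b(\theta)$ for some $\theta\in I_a\cap I_b$. They are then on the same chord at the same time, so they see each other.

### 4.2 Clearing a Height Function

The difficult case has one rising and one falling leg. Their curves $\tau_a$ and $\tau_b$ can stay close for a long time and intersect many times. The curves of $z$ legs over $z$ pieces have total complexity $\Theta(z^2)$, so we cannot construct them. We work instead with the functions $S_e$, which have constant complexity and do not depend on $h$.

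**Lemma 7.** *Let $h$ be continuous on a closed interval $J$, with at most $z$ linear pieces. Let $F$ and $G$ each contain at most $z$ functions on $J\times\mathbb R$ of the form*
$$c_0+c_1\theta+c_2t+c_3\theta t.$$
*Suppose that, for every $\theta\in J$, the functions of $F$ strictly increase in $t$ and those of $G$ strictly decrease. Say that $(f,g)\in F\times G$ **clears** $\theta$ if some $t$ satisfies $f(\theta,t)\ge h(\theta)$ and $g(\theta,t)\ge h(\theta)$.*

*In expected time $\tilde O(z^{2-\gamma/4})$, we can mark exactly those $g\in G$ that belong to a pair clearing some $\theta$.*

*Proof.* At any $\theta$, the graphs of $f(\theta,\cdot)$ and $g(\theta,\cdot)$ meet once. The pair clears $\theta$ exactly when they meet at height at least $h(\theta)$. Equivalently, $\tau_f(\theta)\le\tau_g(\theta)$, where $\tau_f$ and $\tau_g$ are the times at which the two functions equal $h(\theta)$.

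We can *scan* one piece of $h$ in $\tilde O(z)$ time, marking all functions of $G$ that belong to a clearing pair on it. On the piece, each $\tau$ is a quotient of linear functions. Compute the lower envelope of the $\tau_f$. Sweep $\theta$ while maintaining the largest $\tau_g$ in a kinetic tournament [5]. Whenever the winner reaches the lower envelope, mark it and delete it from the tournament. The winner at each node follows an envelope of partial functions, so there are $\tilde O(z)$ events.

**Step 1: choosing the samples.** Scan $\lceil z^{3/4}\rceil$ random pieces, and remove the marked functions from $G$. With probability at least $0.99$, every remaining function belongs to a clearing pair on only $O(z^{1/4}\log z)$ pieces.

Set $r=\lceil z^{1/2-\gamma/8}\rceil$. If $F$ and $G$ are nonempty, draw samples $F_0\subseteq F$ and $G_0\subseteq G$ with $r$ draws each. For each $g\in G_0$, compute the upper envelope, over all $f\in F$, of the heights at which $f$ and $g$ meet. Comparing it with $h$ identifies the pieces on which $g$ belongs to a clearing pair.

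Scan all $\tilde O(rz^{1/4})$ pieces found in this way, and call the other pieces *quiet*. This step takes $\tilde O(z^{7/4})$ time. It remains to handle the quiet pieces, on which

$$\text{no function of }F\text{ forms a clearing pair with a function of }G_0.\tag{2}$$

**Step 2: decomposing the sample envelope.** Let $E_F=\max F_0$, $E_G=\max G_0$, and $E=\max(E_F,E_G)$, with maxima taken pointwise. For each $\theta$, the envelopes $E_F$ and $E_G$ meet at a unique time $t^*(\theta)$. We call $(\theta,t^*(\theta))$ the *junction*. Before this time $E=E_G$, and afterwards $E=E_F$. By (2),
$$E(\theta,t^*(\theta))<h(\theta)\qquad\text{on quiet pieces}.\tag{3}$$

Cover $J\times\mathbb R$ by $\tilde O(r^2)$ cells of constant complexity,
$$\sigma=\{(\theta,t):\theta\in J_\sigma,\ t_\sigma^-(\theta)\le t\le t_\sigma^+(\theta)\},$$
on each of which $E$ equals one sampled function $\psi_\sigma$. Here $J_\sigma$ is an interval or a point, and the bounds may be infinite. For each $\theta$, the slices of the cells are the linear pieces of $E(\theta,\cdot)$, with ties broken by index.

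To obtain these cells, fix a sampled function $\psi$. Comparing it with another sampled function gives an upper or a lower bound on $t$, rational in $\theta$, on each of at most two ranges of $\theta$. The set where $\psi=E$ therefore lies between two envelopes with $\tilde O(r)$ pieces. Cut it at their breakpoints and intersections, treating these values of $\theta$ separately. All cells can be computed in $\tilde O(r^3)$ time.

Call $\sigma$ an *$F$-cell* or a *$G$-cell* according to the sample containing $\psi_\sigma$. Its *list* $L_\sigma$ consists of the functions in $F\cup G$ that strictly exceed $\psi_\sigma$ somewhere in $\sigma$. We compute all lists by brute force in $\tilde O(r^2z)$ time.

No list contains a sampled function. By the $\varepsilon$-net theorem, with probability at least $0.98$ all lists have size at most $k=O((z/r)\log z)$. We restart if this bound or the bound in Step 1 is exceeded.

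**Step 3: generating and solving tests.** For an $F$-cell $\sigma$ and $g\in L_\sigma\cap G$, let $T(\sigma,g)$ be the set of $\theta\in J_\sigma$ at which $g$ meets $\psi_\sigma$ at a time in $(t_\sigma^-(\theta),t_\sigma^+(\theta)]$.

For a $G$-cell $\sigma$ and $f\in L_\sigma\cap F$, define $T(\sigma,f)$ in the same way, using $[t_\sigma^-(\theta),t_\sigma^+(\theta))$.

Each of these sets consists of $O(1)$ intervals. Give $\sigma$ a *test* $(\chi,K)$ for every such function $\chi$ and every quiet piece $K$ that meets $T(\sigma,\chi)$.

- In an $F$-cell, a test $(g,K)$ asks whether $g$ forms a clearing pair on $K$ with a function in $(L_\sigma\cap F)\cup\{\psi_\sigma\}$. If so, we mark $g$.
- In a $G$-cell, a test $(f,K)$ marks every $g\in L_\sigma\cap G$ for which $(f,g)$ clears a point of $K$.

We solve the tests of each cell together by Lemma 4, with the tests as $X$ and the candidate partners as $Y$. Every mark comes from a clearing pair.

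**No mark is missed.** Suppose that $(f,g)$ clears $\theta$ in a quiet piece $K$, at time $t$. We suppress $\theta$ from the notation.

First let $t\ge t^*$. By (3), $g(t^*)\ge g(t)\ge h>E(t^*)$. Hence $g$ meets $E_F$ at a time $t_g>t^*$. Let $\sigma$ be the $F$-cell with $t_\sigma^-<t_g\le t_\sigma^+$. Just before $t_g$, the function $g$ exceeds $\psi_\sigma$. Thus $g\in L_\sigma$, and $\sigma$ has the test $(g,K)$.

If $f(t_g)>\psi_\sigma(t_g)$, then $f\in L_\sigma$, and the test marks $g$. Otherwise $f(t_g)\le g(t_g)$, and monotonicity gives
$$h\le\min(f(t),g(t))\le g(t_g)=\psi_\sigma(t_g).$$
Then $(\psi_\sigma,g)$ clears $\theta$, and the test again marks $g$.

Now let $t<t^*$. We have $f(t^*)>h>E(t^*)$, so $f$ meets $E_G$ at a time $t_f<t^*$. Let $\sigma$ be the $G$-cell with $t_\sigma^-\le t_f<t_\sigma^+$. As before, $f\in L_\sigma$, and $\sigma$ has the test $(f,K)$.

By (2), $f(t_f)=\psi_\sigma(t_f)<h$. Since $f(t)\ge h$, it follows that $t_f<t$. Therefore
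$$g(t_f)>g(t)\ge h>\psi_\sigma(t_f).$$
So $g\in L_\sigma$, and the test marks it.

**There are few tests.** The number of tests generated by $(\sigma,\chi)$ is $O(1)$ plus the number of breakpoints of $h$ in $T(\sigma,\chi)$. The first term contributes $\tilde O(r^2k)$ in total.

To bound the second term, fix a breakpoint $\theta$. A function $g\in G$ meets $E_F(\theta,\cdot)$ only once, so $\theta\in T(\sigma,g)$ for at most one cell. If there is such a cell, the meeting time $t_g$ exceeds $t^*$, and
$$g(t^*)>g(t_g)=E_F(t_g)>E(t^*).$$
Thus $g$ exceeds $E$ at the junction. Symmetrically, the same holds for every $f$ with $\theta\in T(\sigma,f)$.

All these functions belong to the list of any one cell containing the junction, so there are at most $k$ of them. The total number of tests is therefore
$$\tilde O(r^2k+zk)=\tilde O(z^2/r).$$

**Running time.** By Lemma 4, a cell with $N_\sigma$ tests takes $\tilde O(k+N_\sigma k^{1-\gamma})$ time. The total is
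$$\tilde O\!\left(z^{7/4}+r^2z+\frac{z^2}{r}\Bigl(\frac zr\Bigr)^{1-\gamma}\right).$$
The second term is $O(z^{2-\gamma/4})$. The third has exponent
$$3-\gamma-(2-\gamma)(1/2-\gamma/8)=2-\gamma/4-\gamma^2/8.$$
The expected number of restarts is constant. ∎

### 4.3 From Clearing to Crossing

We return to a run, or to a subinterval $J$ of a run, on which $h$ has at most $z$ pieces. Let $A'$ and $B'$ each contain at most $z$ legs, one set using front halves and the other rear halves. We want to mark the legs of $B'$ that cross a leg of $A'$ in $J$.

**Lemma 8.** *If every interval $I_e$ contains $J$, we can do so in expected time $\tilde O(z^{2-\gamma^2/16})$.*

*Proof.* Split both sets into rising and falling legs, and treat the four combinations separately.

If both legs rise or both fall, then by (1) the function $\tau_a-\tau_b$ is monotone. Its signs at the two ends of $J$ determine whether the legs cross. Lemma 4 handles this case in $\tilde O(z^{2-\gamma})$ time.

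Otherwise, reversing time if necessary, assume that the legs of $A'$ rise and those of $B'$ fall. Sort all legs by their value of $\tau$ at the left end of $J$. Build a balanced binary tree on this order, stopping at groups of $\Theta(s)$ legs, where $s=z^{\gamma/4}$.

There are $O(zs)$ pairs within these groups. Apply Lemma 4 with the pairs as $Y$ and the pieces of $h$ as $X$. This takes $\tilde O(zs+z(zs)^{1-\gamma})=\tilde O(z^{2-3\gamma/4})$ time.

Every other pair is separated at a node of the tree. If $a$ is in the later half and $b$ in the earlier half, then initially $\tau_a\ge\tau_b$. By continuity, the legs cross exactly when $\tau_a(\theta)\le\tau_b(\theta)$ somewhere, that is, when $(S_a,S_b)$ clears some $\theta$.

If $a$ is in the earlier half, they cross exactly when $\tau_a(\theta)\ge\tau_b(\theta)$ somewhere. This is the clearing condition for the functions $-S_a(\theta,-t)$ and $-S_b(\theta,-t)$ and the height function $-h$.

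At a node with $w$ legs, cut $J$ into $O(z/w)$ parts with at most $w$ pieces each, and apply Lemma 7 to both cases on each part. A level has $O(z/w)$ nodes, so it costs
$$\tilde O\bigl((z/w)^2w^{2-\gamma/4}\bigr)=\tilde O(z^2s^{-\gamma/4}).$$
Summing over the levels proves the bound. ∎

To allow arbitrary intervals, we use a segment tree in the manner of Chazelle et al. [10].

**Lemma 9.** *For arbitrary intervals $I_e$, we can mark the legs of $B'$ that cross a leg of $A'$ in expected time $\tilde O(z^{2-\beta})$, where $\beta=\gamma^3/32$.*

*Proof.* Cut $J$ at the breakpoints of $h$ and at the endpoints of all $I_e$. Build a balanced tree on the $O(z)$ elementary intervals, stopping at nodes with $\Theta(s)$ of them, where now $s=z^{\gamma/2}$. The *slab* of a node is the union of its elementary intervals. By general position, crossings occur in the interiors of elementary intervals.

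A leg is *short* in a leaf if its interval overlaps the interior of the slab without containing the slab. Each leg is short in at most two leaves. For a short leg, crossing another leg within the slab is a formula of size $O(s)$ in the parameters of the other leg. In each leaf, apply Lemma 4 to the short legs of either set and all legs of the other set. The total time is
$$\tilde O(z^2/s+sz^{2-\gamma})=\tilde O(z^{2-\gamma/2}).$$

For any remaining crossing, both intervals contain the slab of the leaf. Consider the highest ancestor whose slab is contained in both. At least one of the legs is *new* at this node, meaning that its interval contains the slab but not the slab of the parent. At the root, all legs containing the slab count as new. Each leg is new at $O(1)$ nodes per level.

At a node with $w$ elementary intervals, split the new legs of either set into groups of at most $w$. Likewise split the legs of the other set whose intervals contain the slab. Apply Lemma 8 to every pair of groups.

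A level has $O(z/w)$ groups of new legs, each paired with $O(z/w)$ other groups. It therefore costs $\tilde O(z^2w^{-\gamma^2/16})$. Since $w=\Omega(s)$, the bound follows. ∎

## 5 Lines of Sight in a Simple Polygon

In this section, we show that probes and runs capture all sightings, and that each leg needs only a few of them.

For a node $\nu$ of the decomposition, let $W_\nu$ be the set of endpoints of the diagonals that bound or split $P_\nu$. For a leaf, let it consist of the three corners. The *canonical paths* of $\nu$ are the directed geodesics between two vertices of $W_\nu$. There are $O(\log^2 n)$ of them, and they lie in $P_\nu$. Hence all canonical paths together have size $\tilde O(n)$ and can be computed in $\tilde O(n)$ time.

A leg is *local* to $\nu$ if $P_\nu$ contains an endpoint of its track. Each leg is local to $O(\log n)$ nodes, even if its track crosses much of the polygon.

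**Lemma 10.** *If two legs see each other, then one of the following holds.*

1. *The start probe of one leg hits the other.*
2. *One leg is local to a node $\nu$, and its pivot probe at a vertex of $W_\nu$ hits the other.*
3. *One leg is local to a node $\nu$, and at some time the two legs lie on opposite halves of the chord of a tangent of a canonical path of $\nu$.*

*Proof.* Let $t$ be the first time at which the legs see each other. If $t$ is the start time of one of them, the first case holds.

Otherwise, their line of sight at time $t$ passes through a reflex vertex $v$, since they would else see each other slightly earlier. Let $-d$ and $d$ be the directions from $v$ to the two legs, named so that $-d\prec d$.

By general position, $v$ sees a neighbourhood of each of the two positions on its track. By (G2), the track in direction $-d$ has an endpoint $p$, and the other track has an endpoint $p'$, such that
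$$\varphi_v(p)\prec -d\prec d\prec\varphi_v(p').$$

Descend from the root, maintaining a node $\nu$ whose subpolygon contains $v$ and at least one of $p,p'$. If $v\in W_\nu$, the second case holds. Otherwise, $\nu$ is not a leaf, and $v$ lies in exactly one child $\mu$. Moreover, $v$ is not an endpoint of a diagonal bounding $P_\mu$. If $P_\mu$ contains $p$ or $p'$, continue with $\mu$.

If it contains neither, then $\pi(v,p)$ leaves $P_\mu$ at a point $y$ of a bounding diagonal, and $\varphi_v(y)=\varphi_v(p)$. By (G2), this diagonal has an endpoint $u$ with $\varphi_v(u)\preceq\varphi_v(y)\prec-d$. The same argument for $p'$ gives an endpoint $u'$ of a bounding diagonal with $d\prec\varphi_v(u')$.

Both $u$ and $u'$ belong to $W_\nu$. By (G1), the canonical path $\pi(u,u')$ turns right at $v$ and has $(v,d)$ as a tangent. This is the third case. ∎

**Theorem 1 (restated).** *There is a constant $\delta>0$ such that, in expected time $\tilde O((n+m)m^{1-\delta})$, we can find all entities of $B$ that see some entity of $A$. The output is always correct.*

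*Proof.* Compute the canonical paths and their runs. Set $\ell=m^{\gamma/4}$. Call a run *long* if its size is at least $\ell$, and *short* otherwise. The runs have total size $\tilde O(n)$, so $\tilde O(n/\ell)$ of them are long.

For each leg $e$, create its start probe. For every node $\nu$ to which $e$ is local, create its pivot probes at the reflex vertices of $W_\nu$.

For each canonical path of such a node, compute the front and rear intervals of $e$ by Lemma 6. Together they meet at most six runs. For each short run among them, create pivot probes of $e$ at all its vertices. For each long run $\rho$ among them, add $e$ to a set $N_\rho$. We obtain $M=\tilde O(m\ell)$ probes, and $\sum_\rho|N_\rho|=\tilde O(m)$.

*Probes.* Apply Lemma 5 to the probes of $A$ and the legs of $B$, and then with the roles exchanged. Mark each leg of $B$ that is hit or that owns a probe that hits. This takes
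$$\tilde O\bigl(M+Mn\,m^{-\gamma/2}+m^{1+\gamma/2}M^{1-\gamma}\bigr)=\tilde O\bigl((n+m)m^{1-\gamma/4}\bigr)$$
time.

*Long runs.* For each long run $\rho$, compute the front and rear intervals of all legs. This takes $\tilde O(mn/\ell)$ time in total. We then look for crossings between the legs of $N_\rho$ from either set and all legs of the other set. We try both assignments of front and rear halves, and mark the legs of $B$ that take part in a crossing.

If $|\rho|\le m$, put $z=|\rho|+|N_\rho|$, so that $\ell\le z\le 2m$. Split the other set into $O(m/z)$ groups of at most $z$ legs and apply Lemma 9 to each group. This takes $\tilde O(mz^{1-\beta})$ time.

If $|\rho|>m$, cut the run into $O(|\rho|/m)$ parts with at most $m$ pieces each, and apply Lemma 9 with $z=m$. This takes $\tilde O(|\rho|m^{1-\beta})$ time.

In both cases, the time is $\tilde O((|\rho|+|N_\rho|)\,m/\ell^\beta)$. Summing over the long runs gives $\tilde O((n+m)m^{1-\gamma\beta/4})$.

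*Correctness.* Every mark comes from a hit or a crossing, and hence from a sighting. Conversely, the probes cover the first two cases of Lemma 10. In the third case, the tangent lies in the front or rear interval of the local leg. If its run is short, we created the pivot probe at its vertex, and that probe hits the other leg. If its run is long, the local leg belongs to $N_\rho$, and we find the crossing.

The theorem follows with $\delta=\gamma\beta/4=\gamma^4/128$. ∎

## 6 Counting

### 6.1 Approximate Counting

We use the familiar reduction from approximate counting to emptiness tests on random subsets; see Aronov and Har-Peled [4]. We sample whole entities, so repeated sightings of one entity are not counted twice.

*Proof of Theorem 2.* One application of Theorem 1 identifies all $b$ with $C(b,A)=0$. For each $j=1,\dots,\lceil\log_2m\rceil+1$, repeat the following experiment $O(\varepsilon^{-2}\log(n+m))$ times. Keep each entity of $A$ independently with probability $2^{-j}$, and apply Theorem 1.

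Fix $b$ with $C=C(b,A)\ge1$. It remains unmarked with probability $q_j=(1-2^{-j})^C$. By Hoeffding's inequality, with high probability the observed frequencies satisfy $|\hat q_j-q_j|\le\varepsilon/100$ for all $b$ and $j$.

Choose the first $j$ with $\hat q_j\ge1/5$. It exists because the last $q_j$ is at least $1/2$. We have $q_j\ge0.19$. If $j=1$, then $q_j\le1/2$. Otherwise $q_{j-1}\le0.21$, and the inequality $1-x\le(1-2x)^{2/5}$ for $0\le x\le1/4$ gives $q_j\le0.21^{2/5}<0.55$.

Thus $\ln\hat q_j$ is within a factor $1\pm\varepsilon$ of $\ln q_j$. We return $\ln\hat q_j/\ln(1-2^{-j})$. ∎

Taking $\varepsilon=m^{-\delta/4}$ and rounding also gives, with high probability, the exact value of every count below $m^{\delta/4}/2$. The time is then $\tilde O((n+m)m^{1-\delta/2})$.

### 6.2 Exact Counting and Holes

The Orthogonal Vectors Hypothesis, which follows from the Strong Exponential Time Hypothesis [22], states the following. For every $\eta>0$, there is a constant $c$ such that no $O(N^{2-\eta})$-time algorithm decides whether two sets of $N$ vectors in $\{0,1\}^{c\log N}$ contain an orthogonal pair.

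We use the $k$-AP Hypothesis [12, 15] in its weakest form. It states that, for some constant $k\ge4$, no algorithm detects a nontrivial $k$-term arithmetic progression in a given $S\subseteq\{1,\dots,U\}$ in time $O(U^{2-\eta})$, for any $\eta>0$.

*Proof of Theorem 3.* For the first part, let $P$ be $[0,5]\times[0,10]$ with $(1,4)\times(1,10]$ removed. Create one entity per vector. Entities of $A$ stay on the line $x=1/2$, and those of $B$ stay on $x=9/2$. All entities rest at height $9$.

Give each coordinate a round of four time units. An entity of $A$ whose bit is $1$ descends to height $1/2$ in the first unit and returns in the fourth. An entity of $B$ whose bit is $1$ descends in the second unit and returns in the third.

If both bits are $1$, the two entities see each other in the middle of the round. Otherwise, one stays at height $9$, and the removed rectangle blocks the view throughout the round. Hence $\sum_bC(b,A)<N^2$ exactly when an orthogonal pair exists. Since $m=O(N\log N)$, the first part follows.

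The second part is the wall construction of Gajentaan and Overmars [16], as adapted to $k$-AP by Fischer [15]. Partition $S$ randomly into $S_1,\dots,S_k$. A given progression has its $i$th term in $S_i$ for all $i$ with constant probability; this step can be derandomised [15].

Inside $[-1,U+2]\times[0,k+1]$, place $A$ at $S_1\times\{1\}$ and $B$ at $S_k\times\{k\}$. For each $1<i<k$, build a wall of thickness $1/(kU)$ around $[0,U+1]\times\{i\}$. Leave a gap of width $1/k$ centred at each element of $S_i$. The remaining rectangles are the holes, and $n+m=O(U)$.

A segment from $A$ to $B$ crosses the line $y=i$ at a multiple of $1/(k-1)$. It therefore passes that wall exactly when the crossing coordinate belongs to $S_i$. So a visible pair exists exactly when there is a progression whose $i$th term lies in $S_i$ for every $i$. Such a progression is nontrivial because the sets $S_i$ are disjoint. ∎

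## 7 Future Work

**Online queries.** Lemma 7 samples from both sets, and this is why we need $B$ in advance. Our results solve the batched form of the moving-points problem of Buchin et al. [8], exactly for detection and approximately for counting. They do not give a data structure for queries arriving one at a time. Can one achieve sublinear worst-case query time after subquadratic preprocessing?

**Exact counting for one leg.** The reduction in Section 6.2 uses logarithmically many legs per entity. It remains open whether exact counting is possible in subquadratic time when every entity has a single leg.

**The exponent.** Our $\delta$ loses a factor proportional to $\gamma$ in each of Lemmas 7, 8, and 9 and in Theorem 1. Sharper range searching and a joint treatment of these reductions should improve it. It would be interesting to know how close the moving case can come to the stationary one.
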